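\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Strong openness by adding one variable]
{Strong openness for plurisubharmonic functions by adding one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Strong openness, plurisubharmonic function, multiplier ideal sheaf,
H\"ormander's $L^{2}$ estimate}


\begin{abstract}
In this article, we give a short proof of the strong openness theorem of Guan
and Zhou. After one complex variable is added, the theorem follows from
H\"ormander's estimate on a polydisc, with the Euclidean norm, and from the
closedness of ideals of holomorphic germs. We never differentiate or regularize
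the weight, and we use no extension theorem, twisted estimate or
Donnelly--Fefferman estimate. The same construction treats convergent sequences
of weights.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of a plurisubharmonic function $\varphi$ can be measured by
asking which holomorphic functions are square integrable against $e^{-\varphi}$.
The strong openness theorem says that, locally, this integrability survives when
$\varphi$ is multiplied by a number slightly larger than $1$. In the present
paper we deduce it in about one page from two textbook facts, both of which are
in H\"ormander's book \cite{Hor}.

\subsection{Outline of the results and organization}

The remainder of this section states the theorem and a corollary, and compares
our argument with earlier ones. Section 2 recalls the two classical facts and
fixes a cut-off function. Two approximation propositions are stated in Section 3
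and proved in Section 4. Section 5 derives the main results. The proof of the
theorem consists of Sections \ref{s:lemmas}, \ref{s:key} and \ref{s:main}; the
second proposition serves only for the corollary.

Throughout, $\Delta^{n}_{r}\subset\mathbb{C}^{n}$ is the polydisc of radius $r$
centered at the origin $o$, $\Delta^{n}=\Delta^{n}_{1}$, and $d\lambda_{n}$ is
Lebesgue measure. Plurisubharmonic functions are understood not to be
identically $-\infty$, so they are finite almost everywhere.

\subsection{The strong openness theorem}

For a plurisubharmonic function $\varphi$ on a complex manifold, the stalk
$\mathcal{I}(\varphi)_{x}$ of the multiplier ideal sheaf consists of the germs
$f\in\mathcal{O}_{x}$ for which $|f|^{2}e^{-\varphi}$ is integrable near $x$. Put
$$\mathcal{I}_{+}(\varphi):=\bigcup_{\varepsilon>0}\mathcal{I}((1+\varepsilon)\varphi).$$

Demailly \cite{Dem} conjectured that
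$\mathcal{I}_{+}(\varphi)=\mathcal{I}(\varphi)$. The case
$\mathcal{I}(\varphi)=\mathcal{O}$ is the openness conjecture of Demailly and
Koll\'ar \cite{DK}, proved by Favre and Jonsson \cite{FJ} in dimension two and by
Berndtsson \cite{Ber} in all dimensions. Demailly's conjecture was proved by
Jonsson and Musta\c{t}\u{a} \cite{JM} in dimension two, and by Guan and Zhou in
general, in the following form.

\begin{Theorem}[Guan--Zhou \cite{GZ14,GZ15a}]\label{t:main}
Suppose that $\varphi<0$ is plurisubharmonic and $F$ is holomorphic on
$\Delta^{n}$, with
$$\int_{\Delta^{n}}|F|^{2}e^{-\varphi}d\lambda_{n}<+\infty.$$
Then for each $r\in(0,1)$ one can find $p>1$ with
$$\int_{\Delta^{n}_{r}}|F|^{2}e^{-p\varphi}d\lambda_{n}<+\infty.$$
\end{Theorem}

The equality $\mathcal{I}_{+}(\varphi)=\mathcal{I}(\varphi)$ on a manifold
follows by working in a small coordinate polydisc and subtracting a constant
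from $\varphi$.

\subsection{Convergent sequences of weights}

A change of weight in our construction gives two more results of \cite{GZ14}
(see also \cite{Hiep,Lem}).

\begin{Corollary}\label{c:seq}
Let $\varphi,\psi_{1},\psi_{2},\dots$ be negative plurisubharmonic functions on
$\Delta^{n}$ such that $\psi_{j}\to\varphi$ in measure.
\begin{enumerate}
\item If the sequence $(\psi_{j})$ is increasing, then
$\bigcup_{j}\mathcal{I}(\psi_{j})=\mathcal{I}(\varphi)$.
\item If $e^{-\varphi}$ is integrable near $o$, then so is $e^{-\psi_{j}}$ for
all large $j$.
\end{enumerate}
\end{Corollary}

\subsection{Earlier proofs}

The proof of Guan and Zhou is an induction on the dimension based on the
Ohsawa--Takegoshi extension theorem, and so are the shorter proofs of Hiep
\cite{Hiep} and Lempert \cite{Lem}. Other proofs avoid the induction. They show,
in one form or another, that $F$ is a limit of elements of
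$\mathcal{I}_{+}(\varphi)$, which suffices because ideals are closed. The
approximation comes from a twisted $L^{2}$ estimate in \cite{GZ15b,Guan}, from
Berndtsson's convexity theorem or the Donnelly--Fefferman estimate in the work of
Nguyen and Wang \cite{NW}, and from a sharp division theorem in the work of
Takakura \cite{Tak}. We keep this scheme and claim no novelty for it.

The closest work is that of B.-Y. Chen. In \cite[Lemma 3.3]{Ch16} he cuts off a
holomorphic function near a closed pluripolar set, corrects it by the
Donnelly--Fefferman estimate, and uses dominated convergence away from that set.
With Bombieri's theorem supplying the set, this proves the case $F=1$. From there
we take the idea of fixing the cut-off first and letting the weight converge
afterwards. Chen's recent lectures \cite[Theorem 3.1.14]{Ch26} contain a short
proof of the full theorem from a lemma proved by a cut-off argument
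\cite[Lemma 3.1.12]{Ch26} and Krull's intersection theorem. He reports that
L. Zhang and Z. Zhang found independently that stability of weighted Bergman
kernels implies strong openness. We know this part of \cite{Ch26} only from
excerpts, and have not compared the proof of that lemma with ours line by line.

Our simplification is in the approximation step. In \cite{Ch16,Guan,GZ15b,NW} the
cut-off function is built from $\varphi$ or from its singular set. Its gradient
must then be controlled by the Levi form of an auxiliary weight, and this is what
calls for refined $L^{2}$ estimates and curvature computations. We add a variable
$w\in\Delta$ instead, and use the weight
$$\Phi_{\varepsilon}(z,w)=\varphi(z)+2\max\{\varepsilon\varphi(z),\log|w|^{2}\}.$$
The integral of $e^{-\Phi_{\varepsilon}}$ with respect to $w$ is at least
$\pi e^{-(1+\varepsilon)\varphi}$, yet $\Phi_{\varepsilon}-\varphi$ is bounded
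away from $\{w=0\}$. Thus the excess singularity of $(1+\varepsilon)\varphi$ is
moved onto a hyperplane that does not depend on $\varphi$. It can be cut off by a
function of $w$ alone, and the cost is arbitrarily small because a point in the
plane has capacity zero. The crudest form of H\"ormander's estimate is then
enough.

Encoding a weight in the area of a disc is a classical device (see \cite{Lig}).
Maxima of plurisubharmonic functions of separate variables occur in
\cite[Section 2]{DK}, and Berndtsson \cite{Ber} applies his convexity theorem to
the similar weights $2\max\{\varphi+s,0\}$. What is new here, to our knowledge,
is to prove strong openness by cutting off in the added variable. We do not
recover the sharp effective bounds of \cite{Guan,NW,Tak}, or the volume estimates
for sublevel sets that are also proved in \cite{GZ14}.

\section{Some lemmas used in the proofs}\label{s:lemmas}

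\subsection{H\"ormander's $L^{2}$ estimate}

For a form $v=\sum v_{j}\,d\bar\zeta_{j}$ we write $|v|^{2}=\sum|v_{j}|^{2}$.

\begin{Lemma}[{\cite[Theorem 4.4.2]{Hor}}]\label{l:hor}
Let $\Phi$ be any plurisubharmonic function on a pseudoconvex domain
$\Omega\subset\mathbb{C}^{N}$, and let $v$ be a $\bar\partial$-closed
$(0,1)$-form with $\int_{\Omega}|v|^{2}e^{-\Phi}d\lambda_{N}<+\infty$. Then there
is $u\in L^{2}_{\mathrm{loc}}(\Omega)$ with $\bar\partial u=v$ in the sense of
distributions and
$$\int_{\Omega}|u|^{2}e^{-\Phi}(1+|\zeta|^{2})^{-2}d\lambda_{N}
\leq\int_{\Omega}|v|^{2}e^{-\Phi}d\lambda_{N}.$$
\end{Lemma}

From now on $\Omega:=\Delta^{n}\times\Delta$, with coordinates $\zeta=(z,w)$, so
that $(1+|\zeta|^{2})^{2}\leq C:=(n+2)^{2}$. Given a locally Lipschitz function
$f$ on $\Omega$, we take $v=\bar\partial f$ and $G=f-u$. This yields a
holomorphic function $G$ on $\Omega$ with
\begin{equation}\label{e:hor}
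\int_{\Omega}|G-f|^{2}e^{-\Phi}d\lambda_{n+1}
\leq C\int_{\Omega}|\bar\partial f|^{2}e^{-\Phi}d\lambda_{n+1},
\end{equation}
whenever the right-hand side is finite.

\subsection{Closedness of ideals}

The next fact goes back to H. Cartan (see \cite[Section 6.3]{Hor}). We recall its
standard derivation from Krull's theorem.

\begin{Lemma}\label{l:closed}
Let $J$ be an ideal of $\mathcal{O}_{x}$. If holomorphic functions $F_{k}$
converge to $F$ uniformly on a neighborhood of $x$, and their germs at $x$ lie in
$J$, then so does the germ of $F$.
\end{Lemma}

\begin{proof}
Let $\mathfrak{m}$ be the maximal ideal of $\mathcal{O}_{x}$, and let $l\geq1$.
The image of $J$ in the finite dimensional space
$\mathcal{O}_{x}/\mathfrak{m}^{l}$ is a linear subspace, hence closed. The Taylor
coefficients of $F_{k}$ at $x$ tend to those of $F$, so
$F\in J+\mathfrak{m}^{l}$. As $\mathcal{O}_{x}$ is a Noetherian local ring,
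Krull's intersection theorem gives $\bigcap_{l}(J+\mathfrak{m}^{l})=J$.
\end{proof}

\subsection{A cut-off function on the disc}

For an integer $k\geq1$ we use the usual logarithmic cut-off
$$\chi_{k}(w):=\max\Big\{0,\;1+\frac{1}{k}\log|w|^{2}\Big\},\qquad w\in\Delta.$$
It is Lipschitz, takes values in $[0,1]$, and vanishes for $|w|^{2}\leq e^{-k}$.
The substitution $s=|w|^{2}$ and the inequality
$(1-\chi_{k})^{2}\leq1-\chi_{k}\leq-\frac1k\log s$ give
\begin{equation}\label{e:chi}
\int_{\Delta}|\bar\partial\chi_{k}|^{2}d\lambda_{1}
=\frac{\pi}{k^{2}}\int_{e^{-k}}^{1}\frac{ds}{s}=\frac{\pi}{k},
\qquad
\int_{\Delta}(1-\chi_{k})^{2}d\lambda_{1}\leq\frac{\pi}{k}.
\end{equation}

\section{Two propositions on weighted approximation}

For a plurisubharmonic function $\psi$ on $\Delta^{n}$, let $A^{2}(\psi)$ be the
space of holomorphic functions $f$ on $\Delta^{n}$ such that
$$\|f\|_{\psi}^{2}:=\int_{\Delta^{n}}|f|^{2}e^{-\psi}d\lambda_{n}<+\infty.$$

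\subsection{A proposition used for Theorem \ref{t:main}}

\begin{Proposition}\label{p:dense}
If $\varphi<0$ is plurisubharmonic on $\Delta^{n}$, then
$\bigcup_{\varepsilon>0}A^{2}((1+\varepsilon)\varphi)$ is dense in
$A^{2}(\varphi)$.
\end{Proposition}

\subsection{A proposition used for Corollary \ref{c:seq}}

\begin{Proposition}\label{p:seq}
Let $\varphi,\psi_{1},\psi_{2},\dots$ be negative plurisubharmonic functions on
$\Delta^{n}$ with $\psi_{j}\to\varphi$ almost everywhere, and let $p>1$. Then
every $F\in A^{2}(p\varphi)$ is the limit in $L^{2}(\Delta^{n})$ of a sequence in
$\bigcup_{j}A^{2}(\psi_{j})$.
\end{Proposition}

\section{Proofs of the two propositions}

\subsection{Proof of Proposition \ref{p:dense}}\label{s:key}

It suffices to approximate a function $F\in A^{2}(\varphi)$ with
$\|F\|_{\varphi}=1$. Fix $k\geq1$. On $\Omega$, set
$$f(z,w):=F(z)\chi_{k}(w),\qquad
\Phi_{\varepsilon}(z,w):=\varphi(z)+2\max\{\varepsilon\varphi(z),\log|w|^{2}\}.$$
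For every $\varepsilon>0$ the function $\Phi_{\varepsilon}$ is plurisubharmonic,
and $\Phi_{\varepsilon}\leq\varphi$.

\subsubsection{Step 1: solving a $\bar\partial$ equation}
Both $f$ and $\bar\partial f=F\bar\partial\chi_{k}$ are supported in
$\{|w|^{2}\geq e^{-k}\}$, and on this set
\begin{equation}\label{e:dom}
e^{-\Phi_{\varepsilon}}\leq e^{2k}e^{-\varphi}.
\end{equation}
As $\varepsilon\to0$, we have $\Phi_{\varepsilon}\to\varphi$ wherever
$\varphi(z)>-\infty$. By dominated convergence, Fubini's theorem and
\eqref{e:chi},
$$\lim_{\varepsilon\to0}\int_{\Omega}|\bar\partial f|^{2}e^{-\Phi_{\varepsilon}}d\lambda_{n+1}
=\|F\|_{\varphi}^{2}\int_{\Delta}|\bar\partial\chi_{k}|^{2}d\lambda_{1}
=\frac{\pi}{k}.$$
Fix $\varepsilon>0$ for which the integral on the left is less than $2\pi/k$. By
\eqref{e:hor} there is a holomorphic function $G$ on $\Omega$ with
\begin{equation}\label{e:G}
\int_{\Omega}|G-f|^{2}e^{-\Phi_{\varepsilon}}d\lambda_{n+1}\leq\frac{2\pi C}{k}.
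\end{equation}
By \eqref{e:dom}, $|f|^{2}e^{-\Phi_{\varepsilon}}$ is integrable on $\Omega$.
Hence so is $|G|^{2}e^{-\Phi_{\varepsilon}}$.

\subsubsection{Step 2: restricting to $w=0$}
Put $F_{k}(z):=G(z,0)$. If $\varphi(z)>-\infty$, the disc
$\{|w|^{2}<e^{\varepsilon\varphi(z)}\}\subset\Delta$ has area
$\pi e^{\varepsilon\varphi(z)}$, and on it $\Phi_{\varepsilon}(z,\cdot)$ equals
the constant $(1+2\varepsilon)\varphi(z)$. We apply the sub-mean value inequality
to $|G(z,\cdot)|^{2}$ on this disc and integrate in $z$:
$$\pi\int_{\Delta^{n}}|F_{k}|^{2}e^{-(1+\varepsilon)\varphi}d\lambda_{n}
\leq\int_{\Omega}|G|^{2}e^{-\Phi_{\varepsilon}}d\lambda_{n+1}<+\infty.$$
Thus $F_{k}\in A^{2}((1+\varepsilon)\varphi)$. Next we apply the same inequality
to $|G(z,\cdot)-F(z)|^{2}$ on the whole disc $\Delta$. Using
$\Phi_{\varepsilon}\leq\varphi$, \eqref{e:G} and \eqref{e:chi}, we get
\begin{align*}
\pi\|F_{k}-F\|_{\varphi}^{2}
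&\leq\int_{\Omega}|G-F|^{2}e^{-\varphi}d\lambda_{n+1}\\
&\leq2\int_{\Omega}|G-f|^{2}e^{-\Phi_{\varepsilon}}d\lambda_{n+1}
+2\|F\|_{\varphi}^{2}\int_{\Delta}(1-\chi_{k})^{2}d\lambda_{1}
\leq\frac{(4C+2)\pi}{k}.
\end{align*}
Since $k$ is arbitrary, the proposition follows.\qed

\subsection{Proof of Proposition \ref{p:seq}}

We may assume $\|F\|_{p\varphi}=1$, so that
$\int_{\Delta^{n}}|F|^{2}d\lambda_{n}\leq1$. Fix $k$, let $f=F\chi_{k}$ as
before, and consider the negative plurisubharmonic functions
$$\Psi_{j}(z,w):=p\max\Big\{\psi_{j}(z),\;\frac{\log|w|^{2}}{p-1}\Big\}.$$
On $\{|w|^{2}\geq e^{-k}\}$ we have $e^{-\Psi_{j}}\leq e^{pk/(p-1)}$. Almost
everywhere, $\lim_{j}\Psi_{j}$ exists and is at least $p\varphi$. Dominated
convergence and \eqref{e:chi} therefore give
$$\lim_{j\to\infty}\int_{\Omega}|\bar\partial f|^{2}e^{-\Psi_{j}}d\lambda_{n+1}
\leq\frac{\pi}{k}.$$
For a large $j$, \eqref{e:hor} provides a holomorphic $G$ satisfying \eqref{e:G}
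with $\Psi_{j}$ in place of $\Phi_{\varepsilon}$, and again
$|G|^{2}e^{-\Psi_{j}}$ is integrable. Put $F_{k}(z):=G(z,0)$. On the disc
$\{|w|^{2}<e^{(p-1)\psi_{j}(z)}\}$ we have $\Psi_{j}=p\psi_{j}(z)$. The two
sub-mean value inequalities of Step 2 now read
\begin{gather*}
\pi\|F_{k}\|_{\psi_{j}}^{2}
\leq\int_{\Omega}|G|^{2}e^{-\Psi_{j}}d\lambda_{n+1}<+\infty,\\
\pi\int_{\Delta^{n}}|F_{k}-F|^{2}d\lambda_{n}
\leq\int_{\Omega}|G-F|^{2}d\lambda_{n+1}\leq\frac{(4C+2)\pi}{k}.
\end{gather*}
Letting $k\to\infty$ completes the proof.\qed

\section{Proofs of the theorem and the corollary}

\subsection{Proof of Theorem \ref{t:main}}\label{s:main}

By Proposition \ref{p:dense} there are $\varepsilon_{k}>0$ and
$F_{k}\in A^{2}((1+\varepsilon_{k})\varphi)$ with $\|F_{k}-F\|_{\varphi}\to0$.
Since $\varphi<0$, the $F_{k}$ converge to $F$ in $L^{2}(\Delta^{n})$, and hence
locally uniformly.

Let $x\in\Delta^{n}$. The ideals $\mathcal{I}((1+\varepsilon)\varphi)_{x}$ are
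nested, so their union $\mathcal{I}_{+}(\varphi)_{x}$ is an ideal. It contains
the germ of every $F_{k}$, and by Lemma \ref{l:closed} it contains the germ of
$F$. Thus $|F|^{2}e^{-p_{x}\varphi}$ is integrable on a neighborhood of $x$ for
some $p_{x}>1$. Finitely many of these neighborhoods cover the closure of
$\Delta^{n}_{r}$. As $\varphi<0$, the smallest of the corresponding numbers
$p_{x}$ is the required $p$.\qed

\subsection{Proof of Corollary \ref{c:seq}}

(1) Here $\psi_{j}$ increases to $\varphi$ almost everywhere, so
$J:=\bigcup_{j}\mathcal{I}(\psi_{j})_{x}$ is an ideal contained in
$\mathcal{I}(\varphi)_{x}$. Conversely, let $F\in\mathcal{I}(\varphi)_{x}$. By
Theorem \ref{t:main}, after a translation and a dilation we may assume that $x=o$
and that $F\in A^{2}(p\varphi)$ for some $p>1$. Proposition \ref{p:seq} and Lemma
\ref{l:closed} then give $F\in J$.

(2) If the assertion fails, we can pass to a subsequence such that
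$\psi_{j}\to\varphi$ almost everywhere and no $e^{-\psi_{j}}$ is integrable near
$o$. As in (1), we may assume that $1\in A^{2}(p\varphi)$ for some $p>1$.
Proposition \ref{p:seq} gives $F_{k}\in A^{2}(\psi_{j_{k}})$ with $F_{k}(o)\to1$.
As soon as $F_{k}(o)\neq0$, the function $e^{-\psi_{j_{k}}}$ is integrable near
$o$, a contradiction.\qed

\subsection{A remark on Theorem \ref{t:main}}

The exponent $p$ cannot be chosen independently of $r$, even for $n=1$ and $F=1$.
For $a\in(0,1)$ let $b_{a}(z)=(z-a)/(1-az)$, and fix $c\in(0,1)$. Since
$|b_{a}(z)|\geq|z-a|/2$, the functions $|b_{a}|^{-2c}$ are uniformly integrable
on $\Delta$, and they tend to $1$ locally uniformly as $a\to1$. Hence
$\int_{\Delta}g|b_{a}|^{-2c}d\lambda_{1}\to\int_{\Delta}g\,d\lambda_{1}$ for
every integrable $g$ that is bounded near $\partial\Delta$. With $c_{j}=j/(j+1)$,
we can therefore choose $a_{1},a_{2},\dots$ successively so that
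$$\int_{\Delta}\prod_{j\leq m}|b_{a_{j}}|^{-2c_{j}}d\lambda_{1}<4
\qquad\text{for every }m.$$
Then $\varphi=\sum_{j}c_{j}\log|b_{a_{j}}|^{2}$ is negative and subharmonic, with
$\int_{\Delta}e^{-\varphi}d\lambda_{1}\leq4$. But for any $p>1$, the function
$e^{-p\varphi}$ fails to be integrable near $a_{j}$ once $pc_{j}\geq1$.

\end{document}
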